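# Sharp eigenvalue bounds for limiting operators on sets of finite fractional perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes, Israel and Mayeli bound $\operatorname{tr}(T-T^2)$ for the spatio-spectral limiting operator $T$ of two sets in $\mathbb R^d$ of finite fractional perimeter. Their bound controls the number of eigenvalues in $(\varepsilon,1-\varepsilon)$ with a factor $1/\varepsilon$. Under the same hypotheses we determine the worst-case order of this number, jointly in $\varepsilon$ and the dilation parameter $R$. For sets of finite perimeter and $d\ge2$ the order is
$$R^{d-1}\big(\log R\,\log(1/\varepsilon)+\varepsilon^{-(d-1)/d}\big).$$
We also determine exactly which powers $(T-T^2)^\alpha$ satisfy their trace bound.

## 1. Introduction

Let $\mathcal F$ be the unitary Fourier transform on $L^2(\mathbb R^d)$, with kernel $(2\pi)^{-d/2}e^{ix\cdot\xi}$. Write $P_F$ for multiplication by $\mathbf 1_F$, $g(D)=\mathcal F^{-1}g\mathcal F$, and $B_S=\mathbf 1_S(D)$. For sets $F,S$ of finite positive measure, let
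$$T=T_{F,S}=P_FB_SP_F .$$
Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are the squared singular values of $P_S\mathcal FP_F$. They are therefore symmetric in $F,S$, monotone in each set, and the same for $(RF,S)$ and $(F,RS)$. Their sum is $(2\pi)^{-d}|F||S|$. Put
$$N_a=\#\{n:\lambda_n>a\},\qquad M_\varepsilon(F,S)=\#\{n:\varepsilon<\lambda_n<1-\varepsilon\}.$$

For $0<\gamma\le1$ let
$$\operatorname{Per}_\gamma(U)=\sup_{h\ne0}|h|^{-\gamma}\,|U\triangle(U-h)| .$$
For $\gamma=1$ this is comparable to the De Giorgi perimeter. We assume that $\operatorname{Per}_\gamma(F)$ and $\operatorname{Per}_\eta(S)$ are finite, where $0<\gamma,\eta\le1$, and set
$$\delta_F=\Big(\frac{|F|}{\operatorname{Per}_\gamma(F)}\Big)^{1/\gamma},\qquad \delta_S=\Big(\frac{|S|}{\operatorname{Per}_\eta(S)}\Big)^{1/\eta},\qquad \Lambda=\delta_F\delta_S,$$
$$\kappa=\min(\gamma,\eta),\qquad s=1-\frac\kappa d,\qquad V=|F||S|\Lambda^{-\kappa},\qquad L=\log\frac e\varepsilon .$$
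If $\gamma\ge\eta$, then $V=\operatorname{Per}_\eta(S)\operatorname{Per}_\gamma(F)^{\eta/\gamma}|F|^{1-\eta/\gamma}$. Replacing $F$ by $RF$ multiplies $\Lambda$ by $R$ and $V$ by $R^{d-\kappa}$. Logarithms are natural. Implied constants depend only on $d,\gamma,\eta$ unless stated otherwise.

### Known results

The main theorem of Hughes, Israel and Mayeli [HIM] is
$$\operatorname{tr}(T-T^2)\lesssim\begin{cases}V,&\gamma\ne\eta,\\ V\log(2+\Lambda),&\gamma=\eta.\end{cases}\tag{1.1}$$
The resulting order in $R$, and its sharpness, go back to Gioev [G]. Inequality (1.1) bounds $M_\varepsilon$ by $\varepsilon^{-1}$ times its right side. We know of no better uniform bound under these hypotheses. For compact sets, Gioev and Klich [GK, G] bound the von Neumann entropy by $C\log R$ times the trace in (1.1).

More is known when the topological boundaries are controlled. Marceca, Romero and Speckbacher [MRS] treated Ahlfors regular boundaries. For bounded sets whose boundaries have finite $(d-1)$-dimensional upper Minkowski content, one has
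$$M_\varepsilon(RF,S)\le C_{F,S}\,R^{d-1}L\log(2+R/L)\qquad(L\le R).\tag{1.2}$$
Kulikov and Dam Larsen [KL] proved this when one set is a finite union of parallelepipeds, and with the last logarithm squared in general. Azimifard [A1] proved (1.2) in general. These theorems do not apply to general sets of finite perimeter.

### New results

For $0<\varepsilon\le1$ define
$$D_\varepsilon=D_\varepsilon(F,S)=\sum_n\min\Big(1,\frac{\lambda_n(1-\lambda_n)}\varepsilon\Big).$$
Then $D_1=\operatorname{tr}(T-T^2)$. For $\varepsilon<1/2$, termwise comparison gives
$$M_\varepsilon\le2D_\varepsilon,\qquad \big|N_a-(2\pi)^{-d}|F||S|\big|\le D_\varepsilon\quad(\varepsilon\le a\le1-\varepsilon).$$
So $D_\varepsilon$ controls both the plunge region and the error in Landau's theorem [L].

In Theorems 1–3 and Corollary 4 we assume $\kappa<d$. This excludes only $d=\gamma=\eta=1$, where both sets are finite unions of intervals and (1.2) applies.

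**Theorem 1.** For $0<\varepsilon\le1$,
$$D_\varepsilon\lesssim\begin{cases}V\varepsilon^{-s},&\gamma\ne\eta,\\ V\varepsilon^{-s}\log(2+\Lambda\varepsilon^{-1/d}),&\gamma=\eta.\end{cases}$$

The case $\varepsilon=1$ is (1.1). For finite perimeter, the logarithm and the power of $\varepsilon$ separate. Call $\varphi:[0,1]\to[0,\infty)$ *admissible* if it is continuous, concave and nondecreasing, with $\varphi(0)=0$.

**Theorem 2.** Let $d\ge2$ and $\gamma=\eta=1$. For every admissible $\varphi$,
$$\operatorname{tr}\varphi(T-T^2)\le C_d\operatorname{Per}_1(F)\operatorname{Per}_1(S)\left[\log(2+\Lambda)\int_0^1\frac{\varphi(t)}t\,dt+\sup_{0<t\le1}\frac{\varphi(t)}{t^{1-1/d}}\right].$$
In particular,
$$D_\varepsilon\le C_d\operatorname{Per}_1(F)\operatorname{Per}_1(S)\big[L\log(2+\Lambda)+\varepsilon^{-(d-1)/d}\big].$$

Thus, for large $R$, (1.2) holds for all sets of finite measure and finite perimeter in the range $\varepsilon\ge(\log R)^{-d/(d-1)}$. The next theorem shows that our bounds have the correct order in both parameters.

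**Theorem 3.** Let $\mathfrak M(R,\varepsilon)$ be the supremum of $M_\varepsilon(RF,S)$ over all $F,S$ with $|F|,|S|,\operatorname{Per}_\gamma(F),\operatorname{Per}_\eta(S)\le2$. There is $\varepsilon_0=\varepsilon_0(d,\gamma,\eta)>0$ such that, for all $R\ge2$ and $0<\varepsilon\le\varepsilon_0$,
$$\mathfrak M(R,\varepsilon)\asymp\begin{cases}R^{d-\kappa}\varepsilon^{-s},&\gamma\ne\eta,\\ R^{d-\kappa}\varepsilon^{-s}\log(R/\varepsilon),&\gamma=\eta<1,\\ R^{d-1}\big(\log R\,\log(1/\varepsilon)+\varepsilon^{-s}\big),&\gamma=\eta=1.\end{cases}$$

**Corollary 4.** Let $0<\alpha\le1$. The bound (1.1) holds for $\operatorname{tr}(T-T^2)^\alpha$, for all $F,S$ and with a constant $C(d,\gamma,\eta,\alpha)$, if and only if
$$\alpha>s,\qquad\text{or}\qquad\alpha=s\ \text{ and }\ \gamma=\eta=1 .$$
For $\alpha<s$ it fails by a power of $R$ along a sequence of dilates $(RF,S)$ of one pair of bounded sets.

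The Rényi entropy function $h_\alpha(t)=(1-\alpha)^{-1}\log(t^\alpha+(1-t)^\alpha)$ is comparable to $(t(1-t))^\alpha$ for $\alpha<1$. For $\alpha\ge1$, including the von Neumann limit $\alpha=1$, it is $O((t(1-t))^{\alpha'})$ for every $\alpha'<1$. Corollary 4 therefore has two consequences.

* The von Neumann entropy $\operatorname{tr}h_1(T)$ obeys (1.1), without the extra logarithm of [GK, G].
* For $d\ge2$, the bound $\operatorname{tr}h_\alpha(T_{RF,S})=O(R^{d-1}\log R)$ holds for all pairs of finite perimeter exactly when $\alpha\ge1-1/d$.

Section 8 gives an application to Widom's formula and a version of (1.2) for fractal boundaries.

### Method

We approximate operators by finite rank with a Hilbert–Schmidt error. Such errors add exactly over disjoint rectangles of the kernel. We cover $F\times F^c$ by rectangles chosen according to the density of $F$, with no reference to its topological boundary. Theorem 2 also needs a packing estimate over all scales (Lemma 9).

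Separating a cube from the complement of its dilate is an idea of [KL]. The smoothing in Lemma 6 is that of [A1]. Counting by rank plus Hilbert–Schmidt error also appears in [A2].

All cubes are axis-parallel. We write $\ell(Q)$ for the side of $Q$ and $aQ$ for its concentric dilate. Sums over scales run over powers of $2$.

## 2. Effective rank

For a Hilbert–Schmidt operator $A$ on $L^2(\mathbb R^d)$ with singular values $\mu_n(A)$, and $\varepsilon>0$, put
$$r_\varepsilon(A)=\sum_n\min\big(1,\mu_n(A)^2/\varepsilon\big)=\min_G\big(\operatorname{rank}G+\varepsilon^{-1}\|A-G\|_{\rm HS}^2\big).$$
The second equality is the Eckart–Young theorem. A minimizer is obtained by truncating the singular value expansion of $A$. We use four properties.

* **(R1)** $r_\varepsilon(A^*)=r_\varepsilon(A)$, and $r_\varepsilon$ does not increase when $A$ is multiplied on either side by a contraction.
* **(R2)** $r_\varepsilon(A+A')\le2r_\varepsilon(A)+2r_\varepsilon(A')$.
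* **(R3)** If the kernel of $A$ vanishes a.e. outside a countable disjoint union of measurable rectangles $X_i\times Y_i$, then $r_\varepsilon(A)\le\sum_ir_\varepsilon(P_{X_i}AP_{Y_i})$.
* **(R4)** $r_\varepsilon(A)\le\varepsilon^{-1}\|A\|_{\rm HS}^2$.

Only (R3), a relative of the inequalities in [BK], needs comment. Suppose its right side is finite. The minimizer $G_i$ for $A_i=P_{X_i}AP_{Y_i}$ has kernel supported in $X_i\times Y_i$, and only finitely many $G_i$ are nonzero. Take $G=\sum G_i$ and use $\|A-G\|_{\rm HS}^2=\sum\|A_i-G_i\|_{\rm HS}^2$.

An admissible $\varphi$ can be written as
$$\varphi(t)=\int_{(0,1]}\min(1,t/\varepsilon)\,d\nu(\varepsilon),\tag{2.1}$$
where the positive measure $\nu$ equals $-\varepsilon\,d\varphi'(\varepsilon)$ on $(0,1)$ and has mass $\varphi'(1-)$ at $1$. Define $r_\varphi=\int r_\varepsilon\,d\nu(\varepsilon)$. Then (R1)–(R3) hold for $r_\varphi$, and $r_\varphi(A)=\sum\varphi(\mu_n(A)^2)$ for contractions. With $K=P_FB_SP_{F^c}$ we have $KK^*=T-T^2$, so
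$$\operatorname{tr}\varphi(T-T^2)=r_\varphi(K),\qquad D_\varepsilon=r_\varepsilon(K).$$

**Lemma 5.** Let $Q,\omega$ be cubes of sides $\rho,\tau$. Put $v=(\rho\tau)^d$ and $A=P_\omega\mathcal FP_Q$. For all $\varepsilon>0$,
$$r_\varepsilon(A)\lesssim\big(\rho\tau+\log(2+v/\varepsilon)\big)^d.\tag{2.2}$$
If $\rho\tau\le1$ and $0<\theta<1$, then
$$r_\varepsilon(A)\lesssim_\theta\min\big(v/\varepsilon,(v/\varepsilon)^\theta\big),\qquad\sum_n\mu_n(A)^{2\theta}\lesssim_\theta v^\theta.\tag{2.3}$$

*Proof.* Translating the cubes does not change the singular values, so center both at $0$. Then $|x\cdot\xi|\le d\rho\tau/4$ for $x\in Q$, $\xi\in\omega$.

Replace $e^{ix\cdot\xi}$ by its Taylor polynomial of degree less than $m$, where $m\ge2d\rho\tau$. This gives an operator of rank at most $m^d$. The pointwise error is at most $(ed\rho\tau/4m)^m\le e^{-m}$. Hence $r_\varepsilon(A)\le m^d+e^{-2m}v/\varepsilon$. The choice $m=\lceil2d\rho\tau+\log(2+v/\varepsilon)\rceil$ proves (2.2).

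The first bound in (2.3) follows from (R4) if $v\le\varepsilon$, and from (2.2) otherwise. For the second, insert the first, with exponent $\theta/2$, into
$$\sum_n\mu_n(A)^{2\theta}=\theta(1-\theta)\int_0^\infty r_\varepsilon(A)\,\varepsilon^{\theta-1}d\varepsilon.\qquad\square$$

Let $\operatorname{cov}(E,r)$ be the least number of closed cubes of side $r$ that cover $E$.

**Lemma 6.** If $|U|<\infty$, $Q$ is a cube of side $\rho$, and $0<\varepsilon\le1$, then
$$r_\varepsilon(P_{(3Q)^c}B_UP_Q)\lesssim L^d\operatorname{cov}(\partial U,L/\rho).$$

*Proof.* Put $N=\operatorname{cov}(\partial U,L/\rho)$, $k=\lceil L\rceil+d$ and $\tau=2k/\rho$. Let $\psi$ be the probability density proportional to
$$\prod_{i=1}^d\Big(\frac{\sin(\xi_i/\tau)}{\xi_i/\tau}\Big)^{2k}.$$
Its Fourier transform is supported in $[-\rho,\rho]^d$. So the kernel of $(\mathbf 1_U*\psi)(D)$ vanishes for $|x-y|_\infty>\rho$, and
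$$P_{(3Q)^c}B_UP_Q=P_{(3Q)^c}\,g(D)P_Q,\qquad g=\mathbf 1_U-\mathbf 1_U*\psi,\qquad|g|\le1.$$
It suffices to bound $r_\varepsilon(g\mathcal FP_Q)$.

For $j\ge1$ we have
$$\int_{\mathbb R}\Big(\frac{\sin u}u\Big)^{2k}du\gtrsim k^{-1/2},\qquad\int_{|u|\ge j}u^{-2k}du=\frac{2j^{1-2k}}{2k-1}.$$
Thus $\psi$ has mass $\lesssim j^{-k}$ on $\{|\xi|_\infty\ge j\tau\}$. Since $\mathbf 1_U$ is constant on every cube disjoint from $\partial U$, we get $|g|\lesssim j^{-k}$ outside
$$\Gamma_j=\{\xi:\operatorname{dist}_\infty(\xi,\partial U)<j\tau\}.$$
The set $\Gamma_j$ is covered by $(2j+1)^dN$ cubes of side $\tau$. Therefore
$$\|g\mathbf 1_{\Gamma_3^c}\mathcal FP_Q\|_{\rm HS}^2\lesssim N(\rho\tau)^d\sum_{j\ge3}j^{d-2k}\lesssim NL^d3^{-L}\le NL^d\varepsilon .$$
Split $\Gamma_3$ into at most $7^dN$ disjoint pieces, each inside a cube of side $\tau$. By (R1) and (2.2), each piece contributes $\lesssim L^d$. Now apply (R3) and (R4). $\square$

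## 3. Dyadic geometry

Fix $c=2^{-d^2-3d}$ and a Borel set $U$ of finite measure. Call a half-open dyadic cube $Q$

* *low* if $|U\cap3Q|<c|Q|$;
* *high* if $|3Q\setminus U|<c|Q|$;
* *mixed* otherwise.

A *top* cube is a mixed cube whose parent is not mixed. Top cubes may be nested. Let $\operatorname{mix}_U(\rho)$ and $\operatorname{top}_U(\rho)$ be the numbers of mixed and top cubes of side $\rho$. Two cubes *touch* if their closures meet.

**Lemma 7.**

(a) A low cube and a high cube cannot be touching cubes of equal size, nor parent and child.

(b) If $P$ is low or high, the maximal mixed cubes inside $P$ are disjoint top cubes. Up to a null set, they cover $U\cap P$ if $P$ is low, and $P\setminus U$ if $P$ is high.

*Proof.* (a) In both situations the smaller cube $J$ (either one, if the sizes agree) lies in the triples of both cubes. This would give $|J|=|J\cap U|+|J\setminus U|<c(1+2^d)|J|$, which is false.

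(b) The first assertion follows from maximality. Let $P$ be low and let $x\in P$ be a density point of $U$. All sufficiently small dyadic cubes containing $x$ are high. By (a), some cube in the chain descending from $P$ to $x$ is mixed. The high case is symmetric. $\square$

**Lemma 8.** $\operatorname{top}_U(\rho)\le\operatorname{mix}_U(\rho)\lesssim\rho^{-d}\min\big(\rho^\gamma\operatorname{Per}_\gamma(U),|U|\big)$.

*Proof.* A mixed cube $Q$ of side $\rho$ satisfies
$$\iint_{3Q\times3Q}|\mathbf 1_U(x)-\mathbf 1_U(y)|\,dx\,dy\ge c^2\rho^{2d}.$$
The triples have bounded overlap, so
$$\rho^{2d}\operatorname{mix}_U(\rho)\lesssim\int_{|h|_\infty\le3\rho}|U\triangle(U-h)|\,dh.$$
The integrand is at most $\min(|h|^\gamma\operatorname{Per}_\gamma(U),2|U|)$. $\square$

For $\gamma=1$, Lemma 8 bounds $\rho^{d-1}\operatorname{top}_U(\rho)$ by the perimeter at each scale. In fact the sum over all scales obeys the same bound. Estimates and decompositions in a similar spirit occur in [CDDD] and [NY]. We give a direct proof, using an iteration of De Giorgi type.

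**Lemma 9 (packing).** If $d\ge2$, then
$$\sum_\rho\rho^{d-1}\operatorname{top}_U(\rho)\lesssim\operatorname{Per}_1(U).$$

*Proof.* **Step 1: an exceptional set.** Let $u=\mathbf 1_U$. For a coordinate vector $\mathbf e_i$ and $t>0$, put
$$w_i(t)=\|u(\cdot+t\mathbf e_i)-u\|_{L^1},\qquad Z_{i,t}=\{x:u(x-t\mathbf e_i)=u(x+t\mathbf e_i)\ne u(x)\}.$$
For $a_1,a_2,a_3\in\{0,1\}$, the number $|a_1-a_2|+|a_2-a_3|-|a_1-a_3|$ equals $2$ if $a_1=a_3\ne a_2$, and $0$ otherwise. Hence $|Z_{i,t}|=w_i(t)-\frac12w_i(2t)$. Since $w_i(t)\le t\operatorname{Per}_1(U)$, for $0<a<b$ we get
$$\int_a^b|Z_{i,t}|\frac{dt}{t^2}=\Big(\int_a^b-\int_{2a}^{2b}\Big)w_i(t)\frac{dt}{t^2}\le\int_a^{2a}w_i(t)\frac{dt}{t^2}\le\operatorname{Per}_1(U).$$

For dyadic $r$, let $Y_r$ be the set of $x$ such that, for some $i$,
$$|\{t\in(0,r):x\in Z_{i,t}\}|\ge r/2 .$$
Let $Y^*_\ell=\bigcup_{r\le\ell}Y_r$. Chebyshev's inequality gives $|Y_r|\le\frac2r\sum_i\int_0^r|Z_{i,t}|\,dt$. Summing geometric series,
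$$\sum_\ell\frac{|Y_\ell^*|}\ell\le2\sum_r\frac{|Y_r|}r\lesssim\sum_i\int_0^\infty|Z_{i,t}|\frac{dt}{t^2}\lesssim\operatorname{Per}_1(U).\tag{3.1}$$

**Step 2.** We claim that every low cube $P$ of side $\ell$ satisfies
$$|U\cap2P|\le2|Y_\ell^*\cap3P|.\tag{3.2}$$
Suppose not. For $n\ge0$ put
$$P_n=(2+2^{-n})P,\qquad r_n=2^{-n-2}\ell,\qquad a_n=\ell^{-d}|U\cap P_n|.$$
Since (3.2) fails, $G_n=(U\cap P_{n+1})\setminus Y_\ell^*$ has measure at least $a_{n+1}\ell^d/2$.

Let $x\in G_n$ and fix $i$. We have $x\in U\setminus Y_{r_n}$. So for at least half of the $t\in(0,r_n)$, one of the points $x\pm t\mathbf e_i$ lies in $U$. These points lie in $P_n$. Thus the line through $x$ parallel to $\mathbf e_i$ meets $U\cap P_n$ in length at least $r_n/2$.

By Fubini's theorem, the lines with this property form a set of $(d-1)$-dimensional measure at most
$$2a_n\ell^d/r_n=2^{n+3}a_n\ell^{d-1}.$$
The Loomis–Whitney inequality [LW] bounds $|G_n|^{d-1}$ by the product of these $d$ measures. Hence
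$$a_{n+1}\le2\,(2^{n+3}a_n)^{d/(d-1)}.$$
We have $a_0<c$, and our choice of $c$ gives $2(8c)^{d/(d-1)}\le2^{-d}c$. By induction, $a_n\le c2^{-dn}$. So $|U\cap2P|=0$, which contradicts the failure of (3.2).

The sets $Z_{i,t}$ are the same for $U$ and $U^c$. The same argument therefore gives $|2P\setminus U|\le2|Y_\ell^*\cap3P|$ for high $P$.

**Step 3.** Let $J$ be a top cube of side $\rho$, with parent $P$. Since $J$ is mixed and $3J\subset2P$, Step 2 gives $c\rho^d\le2|Y^*_{2\rho}\cap3P|$. By bounded overlap, $\rho^d\operatorname{top}_U(\rho)\lesssim|Y^*_{2\rho}|$. Now use (3.1). $\square$

## 4. Reduction to a single cube

Fix $S$ and an admissible $\varphi$. For a cube $Q$ of side $\rho$, define
$$\operatorname{All}(\rho)=r_\varphi(B_SP_Q),\qquad\operatorname{Far}(\rho)=r_\varphi(P_{(3Q)^c}B_SP_Q),\qquad\operatorname{Near}(\rho)=r_\varphi(P_{7Q\setminus3Q}B_SP_Q).$$
These do not depend on the position of $Q$, and $\operatorname{Near}\le\operatorname{Far}\le\operatorname{All}$.

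**Proposition 10.** For every dyadic $\rho_0$,
$$\begin{aligned}r_\varphi(K)\lesssim{}&\operatorname{mix}_F(2\rho_0)\operatorname{All}(\rho_0)+\sum_{\rho\le\rho_0}\operatorname{top}_F(\rho)\operatorname{All}(\rho)\\&+\sum_{\rho>\rho_0}\operatorname{mix}_F(2\rho)\operatorname{Near}(\rho)+\sum_{\rho>\rho_0}\operatorname{top}_F(\rho)\operatorname{Far}(\rho).\end{aligned}$$

*Proof.* Classify cubes with respect to $F$. A *block* is a product $Q\times Q'$ of dyadic cubes of equal side $\rho\ge\rho_0$ whose parents touch. If $\rho>\rho_0$, we also require that $Q$ and $Q'$ do not touch. In that case $Q'\subset7Q\setminus3Q$.

The blocks partition $\mathbb R^d\times\mathbb R^d$. Indeed, the block containing $(x,y)$ corresponds to the least $\rho\ge\rho_0$ for which the dyadic cubes of side $2\rho$ containing $x$ and $y$ touch. By Lemma 7(a), there are three kinds of blocks.

*At least one parent is mixed.* There are $\lesssim\operatorname{mix}_F(2\rho)$ such blocks of side $\rho$. We keep each as a rectangle. By (R1), $r_\varphi(P_QKP_{Q'})$ is at most $\operatorname{All}(\rho_0)$ if $\rho=\rho_0$, and at most $\operatorname{Near}(\rho)$ otherwise.

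*Both parents are low.* Apply Lemma 7(b) to the parent of $Q$. It covers $F\cap Q$, up to a null set, by disjoint top cubes $J\subset Q$. Replace the block by the rectangles $J\times Q'$.

Do this for all blocks of this kind, at all scales. Then merge the rectangles with the same $J$ into one rectangle $J\times W_J$. We always have $r_\varphi(P_JKP_{W_J})\le\operatorname{All}(\ell(J))$. If $\ell(J)>\rho_0$, every contributing block has side greater than $\rho_0$, so its $Q'$ is disjoint from $3Q\supset3J$. Then $W_J\subset(3J)^c$, and the bound improves to $\operatorname{Far}(\ell(J))$.

*Both parents are high.* Cover $Q'\setminus F$ by disjoint top cubes $J\subset Q'$ and merge in the same way. This gives rectangles $W_J'\times J$ with the same bounds.

The resulting rectangles are disjoint and cover $F\times F^c$ up to a null set. Each top cube gives at most two merged rectangles. Apply (R3). $\square$

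## 5. Proofs of Theorems 1 and 2

Let $Q$ have dyadic side $\rho$, and put $\tau=1/\rho$. Classify frequency cubes with respect to $S$. Form $S_\tau$ from $S$ by deleting all low cubes of side $\tau$ and adding all high cubes of side $\tau$. Put
$$E_\tau=S\triangle S_\tau,\qquad e_\tau=\mathbf 1_S-\mathbf 1_{S_\tau},\qquad X_\rho=P_{(3Q)^c}B_{S_\tau}P_Q .$$
We record three facts.

* **(S1)** There are $\lesssim|S|\tau^{-d}$ cubes of side $\tau$ that are not low, by bounded overlap of their triples. In particular $|S_\tau|<\infty$.
* **(S2)** $\partial S_\tau$ lies in the closures of the mixed cubes of side $\tau$, because low and high cubes do not touch.
* **(S3)** Up to a null set, $E_\tau$ is covered by disjoint top cubes of side less than $\tau$, by Lemma 7(b).

By (R1) and (R2),
$$\operatorname{Far}(\rho)\le2r_\varphi(X_\rho)+2r_\varphi(e_\tau(D)P_Q).\tag{5.1}$$
Since $|e_\tau|=\mathbf 1_{E_\tau}$, properties (S3), (R1) and (R3) give
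$$r_\varphi(e_\tau(D)P_Q)\le\sum_{J\text{ top},\ \ell(J)<\tau}r_\varphi(P_J\mathcal FP_Q).\tag{5.2}$$

### Proof of Theorem 1

By symmetry assume $\eta\le\gamma$, so that $s=1-\eta/d\in(0,1)$. Take $\varphi(t)=\min(1,t/\varepsilon)$. By (S2) and Lemmas 6 and 8,
$$r_\varepsilon(X_\rho)\lesssim L^d\operatorname{mix}_S(\tau)\lesssim\operatorname{Per}_\eta(S)\rho^{d-\eta}\varepsilon^{-s}.$$

Write $x_\sigma=(\sigma\rho)^d/\varepsilon$, so that $\sigma^{\eta-d}=\rho^{d-\eta}\varepsilon^{-s}x_\sigma^{-s}$. By Lemma 8 and (2.3), the right side of (5.2) is
$$\lesssim\operatorname{Per}_\eta(S)\rho^{d-\eta}\varepsilon^{-s}\sum_\sigma x_\sigma^{-s}\min(x_\sigma,x_\sigma^{s/2}).$$
The $x_\sigma$ form a geometric progression, so the last sum is $O(1)$. By (5.1) and (R4),
$$\operatorname{Near}(\rho)\le\operatorname{Far}(\rho)\lesssim\operatorname{Per}_\eta(S)\rho^{d-\eta}\varepsilon^{-s},\qquad\operatorname{All}(\rho)\le\rho^d|S|/\varepsilon .$$
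Proposition 10 and Lemma 8 now give
$$D_\varepsilon\lesssim\frac{\operatorname{Per}_\gamma(F)|S|\rho_0^\gamma}\varepsilon+V\varepsilon^{-s}\sum_{\rho>\rho_0}\min\Big((\rho/\delta_F)^{\gamma-\eta},(\rho/\delta_F)^{-\eta}\Big).$$
Here we used $V=\operatorname{Per}_\eta(S)|F|\delta_F^{-\eta}$.

If $\gamma>\eta$, the sum is $O(1)$, and we let $\rho_0\to0$. If $\gamma=\eta$, choose $\rho_0\asymp\varepsilon^{1/d}/\delta_S$. Then the first term is $\lesssim V\varepsilon^{-s}$, and the sum is $\lesssim\log(2+\Lambda\varepsilon^{-1/d})$. $\square$

### Proof of Theorem 2

Now $s=1-1/d\ge1/2$. Put
$$p=\operatorname{Per}_1(S),\qquad I=\int_0^1\frac{\varphi(t)}t\,dt,\qquad H=\sup_{0<t\le1}\frac{\varphi(t)}{t^s}.$$
We may assume $H<\infty$. Then $I\le2H$. For $0<\varepsilon\le1$,
$$L=\int_0^1\min(1,t/\varepsilon)\frac{dt}t,\qquad L^d\lesssim\varepsilon^{-s/2}\le\int_0^1\min(1,t/\varepsilon)\frac{dt}{t^{1+s/2}}.$$
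Integrating against the measure in (2.1) gives
$$\int L\,d\nu=I,\qquad\int L^d\,d\nu\lesssim H.\tag{5.3}$$

Define
$$\beta(\rho)=\sum_\sigma\sigma^{d-1}\operatorname{top}_S(\sigma)\min\Big(\sigma\rho,\frac1{\sigma\rho}\Big).$$
Then
$$\sum_\rho\beta(\rho)\lesssim p,\qquad|E_\tau|\le\tau\beta(\rho),\qquad\sum_{\sigma\ge\tau}\operatorname{top}_S(\sigma)\le\rho^{d-1}\beta(\rho).\tag{5.4}$$
These follow from Lemma 9, from (S3), and from $d\ge2$, respectively.

**The regular part.** Let $\tau'$ be the dyadic number in $(L\tau/2,L\tau]$. Then $\tau'\ge\tau$. Follow the ancestors of a mixed cube of side $\tau$. Either the ancestor of side $\tau'$ is mixed, or the cube lies in a top cube with side in $[\tau,\tau')$. By (S2), Lemma 8 and (5.4),
$$\operatorname{cov}(\partial S_\tau,L\tau)\le\operatorname{mix}_S(\tau')+\sum_{\sigma\ge\tau}\operatorname{top}_S(\sigma)\lesssim\rho^{d-1}\big(pL^{1-d}+\beta(\rho)\big).$$
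Apply Lemma 6 and integrate using (5.3). The operator $X_\rho$ does not depend on $\varepsilon$, so
$$r_\varphi(X_\rho)\lesssim\rho^{d-1}\big(Ip+H\beta(\rho)\big).\tag{5.5}$$

**The bound for Near.** The contraction $P_{7Q}e_\tau(D)P_Q$ has trace norm at most
$$\|P_{E_\tau}\mathcal FP_{7Q}\|_{\rm HS}\,\|P_{E_\tau}\mathcal FP_Q\|_{\rm HS}\lesssim\rho^d|E_\tau|\le\rho^{d-1}\beta(\rho).$$
Also $\varphi(\mu^2)\le H\mu^{2s}\le H\mu$ for $0\le\mu\le1$. With (5.5), (R1) and (R2), this gives
$$\operatorname{Near}(\rho)\lesssim\rho^{d-1}\big(Ip+H\beta(\rho)\big).\tag{5.6}$$

**The bounds for Far and All.** For any cube $J$ with $\ell(J)\le\tau$, the second bound in (2.3) with $\theta=s$ gives
$$r_\varphi(P_J\mathcal FP_Q)\lesssim H(\ell(J)\rho)^{d-1}.\tag{5.7}$$
By Lemma 9, the right side of (5.2) is therefore $\lesssim Hp\rho^{d-1}$. The right side of (5.5) obeys the same bound, since $I\le2H$ and $\beta(\rho)\lesssim p$. Thus
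$$\operatorname{Far}(\rho)\lesssim Hp\rho^{d-1}.\tag{5.8}$$

Up to a null set, $S$ is covered disjointly by the cubes in (S1) and the maximal mixed subcubes of the low cubes of side $\tau$. By (R3), (5.7) and Lemma 9,
$$\operatorname{All}(\rho)\lesssim H\big(|S|\rho^d+p\rho^{d-1}\big)\lesssim Hp\rho^{d-1}\qquad(\rho\le1/\delta_S).\tag{5.9}$$

**Summation.** Apply Proposition 10 with $1/(2\delta_S)<\rho_0\le1/\delta_S$. By (5.8), (5.9) and Lemmas 8 and 9 for $F$, its first, second and fourth terms are $\lesssim Hp\operatorname{Per}_1(F)$. By Lemma 8, (5.6) and (5.4), the third term is
$$\lesssim\operatorname{Per}_1(F)\sum_{\rho>\rho_0}\min(1,\delta_F/\rho)\big(Ip+H\beta(\rho)\big)\lesssim p\operatorname{Per}_1(F)\big(I\log(2+\Lambda)+H\big).$$
This proves the main inequality. For $\varphi(t)=\min(1,t/\varepsilon)$ we have $I=L$ and $H=\varepsilon^{-s}$, which gives the bound on $D_\varepsilon$. $\square$

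## 6. Proof of Theorem 3

For undilated pairs in the given class, $V\lesssim1$. If $\gamma=\eta$, then $\Lambda^\gamma\le4/V$, so also $V\log(2+\Lambda)\lesssim1$. The upper bounds now follow from Theorems 1 and 2.

The lower bounds use three observations.

**Perimeters.** If $U$ is a union containing $n_a$ cubes of side $a$ for each $a$ in a countable set, then
$$|U\triangle(U-h)|\le2\sum_an_aa^{d-1}\min(a,\sqrt d\,|h|).\tag{6.1}$$
A union of $n$ cubes of side $a$ thus has $\operatorname{Per}_\gamma\le2d^{\gamma/2}na^{d-\gamma}$. In particular, a cube of side $1/d$ belongs to our class for every exponent.

Suppose next that $\gamma<1$, that the sides $a\le1$ lie in a geometric progression of ratio $2$, and that $n_a\le c_1a^{\gamma-d}$. Summing geometric series, in (6.1) and in the volume, gives
$$|U|+\operatorname{Per}_\gamma(U)\lesssim c_1.\tag{6.2}$$

**Decoupling.** Finitely many cubes $A_i$ and $A'_j$ can be translated so that their unions $F$ and $S$ satisfy
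$$M_\varepsilon(F,S)\ge\sum_{i,j}M_\varepsilon(A_i,A_j').\tag{6.3}$$
To see this, fix any $S$ and move the $A_i$ apart. By the Riemann–Lebesgue lemma, the blocks $P_{A_i}B_SP_{A_{i'}}$ with $i\ne i'$ tend to $0$ in norm. The diagonal blocks keep their spectra. Since the interval $(\varepsilon,1-\varepsilon)$ is open, $M_\varepsilon(F,S)\ge\sum_iM_\varepsilon(A_i,S)$ for large separations.

By symmetry, we can first arrange the $A'_j$ so that $M_\varepsilon(A_i,S)\ge\sum_jM_\varepsilon(A_i,A_j')$ for every $i$. This proves (6.3).

**Small cubes.** Let $A,A'$ be cubes whose sides satisfy $aa'=2\pi(4\varepsilon)^{1/d}\le1/d$. Center them at $0$. Then $\operatorname{tr}T_{A,A'}=4\varepsilon$, and $|x\cdot\xi|\le1/4$ on $A\times A'$. Testing $P_{A'}\mathcal FP_A$ on normalized indicators gives $2\varepsilon\le\lambda_1\le4\varepsilon$. Hence, for small $\varepsilon$,
$$M_\varepsilon(A,A')\ge1.\tag{6.4}$$

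Put $q=2\pi(4\varepsilon)^{1/d}/R$. It is uniformly small when $\varepsilon_0$ is small.

### The bound $R^{d-\kappa}\varepsilon^{-s}$

This construction applies in all three cases. By symmetry assume $\gamma=\kappa$. Let $S$ be a cube of side $1/d$. Let $F$ consist of $n=\lfloor a^{\gamma-d}/\sqrt d\rfloor$ widely separated cubes of side $a=dq$. This pair is in our class. By (6.3) and (6.4),
$$M_\varepsilon(RF,S)\ge n\gtrsim q^{\kappa-d}\asymp R^{d-\kappa}\varepsilon^{-s}.$$

### The logarithm for $\gamma=\eta<1$

Put $n(a)=\lfloor c_1a^{\gamma-d}\rfloor$. For each dyadic $a\in[q^{2/3},q^{1/3}]$, place $n(a)$ cubes of side $a$ in $F$, and $n(q/a)$ cubes of side $q/a$ in $S$. By (6.2), the pair is in our class if the constant $c_1$ is small. Position the cubes as in (6.3). Then
$$M_\varepsilon(RF,S)\ge\sum_an(a)\,n(q/a)\gtrsim q^{\gamma-d}\log(1/q)\asymp R^{d-\gamma}\varepsilon^{-s}\log(R/\varepsilon).$$

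### The logarithmic term for $\gamma=\eta=1$

For fixed $\varepsilon$ this term is classical [LaW]. We need uniformity in $\varepsilon$, so we give a proof.

If $\varepsilon\le R^{-1/2}$, then $\log R\log(1/\varepsilon)\lesssim\varepsilon^{-s}$, and the first construction suffices. So assume $R>\varepsilon^{-2}$. Take $F=S$ to be a cube of side $1/d$. Then $T_{RF,S}$ is unitarily equivalent to the $d$-th tensor power of
$$T_1=T_{(0,b),(-1,1)},\qquad b=R/(2d^2).$$

Let $n=\lfloor\log b\,\log(1/\varepsilon)/(8\pi^2)\rfloor$. Let $u$ be a unit vector in the span of the first $n$ Dirichlet eigenfunctions of $[\frac12\log b,\log b]$, extended by zero. Then
$$\|u'\|_2\le\Omega:=\frac{2\pi n}{\log b}\le\frac{\log(1/\varepsilon)}{4\pi}.$$
The function $f(x)=x^{-1/2}u(\log x)$ is a unit vector supported in $[\sqrt b,b]$.

After reflecting the output variable, $P_{(-\infty,0)}B_{(-1,1)}P_{(0,b)}$ has kernel $\sin(x+y)/(\pi(x+y))$. Apply it to $e^{-iy}f(y)$ and pair with $e^{ix}f(x)$. The result is
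$$z=\frac1{2\pi i}\iint\frac{1-e^{-2i(x+y)}}{x+y}\,f(y)\overline{f(x)}\,dx\,dy .$$

In logarithmic variables, the kernel $1/(x+y)$ becomes convolution with $1/(2\cosh(t/2))$. Its Fourier multiplier is $\pi/\cosh(\pi\xi)\ge\pi e^{-\pi|\xi|}$. By Jensen's inequality, the nonoscillating part of $z$ has modulus at least
$$\tfrac12\int e^{-\pi|\xi|}|\mathcal Fu|^2\,d\xi\ge\tfrac12e^{-\pi\Omega}\ge\tfrac12\varepsilon^{1/4}.$$

In the oscillating part, integrate by parts in $y$. The kernel $1/(x+y)$ has norm $\pi$ on $L^2(0,\infty)$, so this part has modulus at most
$$\tfrac14\big(\|f'\|_2+\|f/y\|_2\big)\le\tfrac14(\Omega+2)b^{-1/2}\lesssim\varepsilon\log(1/\varepsilon).$$
Thus $|z|\ge\varepsilon^{1/4}/4$ if $\varepsilon_0$ is small.

By the min–max principle, $T_1-T_1^2$ has at least $n$ eigenvalues $\ge\sqrt\varepsilon/16$. So $T_1$ has at least $n$ eigenvalues in $[\sqrt\varepsilon/16,\,1-\sqrt\varepsilon/16]$. By Landau's theorem [L], $N_{1/2}\sim b/\pi$ for $T_1$ as $b\to\infty$. Since $b$ is large, $T_1$ also has $\gtrsim b$ eigenvalues above $1/2$.

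For small $\varepsilon_0$, a product of one eigenvalue of the first kind and $d-1$ of the second lies in $(\varepsilon,1-\varepsilon)$. Hence
$$M_\varepsilon(RF,S)\gtrsim nb^{d-1}\asymp R^{d-1}\log R\,\log(1/\varepsilon).\qquad\square$$

## 7. Proof of Corollary 4

**Sufficiency.** For $0<\alpha\le1$,
$$\operatorname{tr}(T-T^2)^\alpha=\alpha D_1+\alpha(1-\alpha)\int_0^1D_\varepsilon\,\varepsilon^{\alpha-1}d\varepsilon .$$
If $\alpha>s$, insert Theorem 1 and use $\log(2+\Lambda\varepsilon^{-1/d})\lesssim L\log(2+\Lambda)$. If $\alpha=s$ and $\gamma=\eta=1$, apply Theorem 2 with $\varphi(t)=t^s$.

For the counterexamples, assume by symmetry that $\gamma=\kappa$. Take $S=[-\pi,\pi]^d$.

**Failure for $\alpha<s$.** Put $R_j=2^j$ and $a_j=(R_j^{-\gamma}j^{-2})^{1/(d-\gamma)}$. Define
$$F_j=R_j^{-1}\bigcup_{k\in\{0,\dots,R_j-1\}^d}\big(k+[0,a_j]^d\big),\qquad F=\bigcup_{j\ge j_0}F_j\subset[0,1]^d .$$
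By (6.1), $\operatorname{Per}_\gamma(F_j)\lesssim j^{-2}$, so $\operatorname{Per}_\gamma(F)<\infty$. Since $|F_j|=a_j^d$, we may choose $j_0$ so that $|F|\le1/4$.

For $f=\sum_kc_k\mathbf 1_{k+[0,a_j]^d}$, Parseval's identity on $S$ gives
$$\|P_S\mathcal Ff\|_2^2\ge(2a_j/\pi)^{2d}\sum|c_k|^2=(2/\pi)^{2d}a_j^d\,\|f\|_2^2 .$$
So $T=T_{R_jF,S}$ has at least $R_j^d$ eigenvalues $\gtrsim a_j^d$. Its trace is at most $R_j^d/4$, so at most half of these exceed $1/2$. Therefore
$$\operatorname{tr}(T-T^2)^\alpha\gtrsim R_j^da_j^{d\alpha}=R_j^{\,d-\kappa\alpha/s}j^{-2\alpha/s}.$$
Since $\alpha<s$, this exceeds $R_j^{d-\kappa}\log R_j$ by a positive power of $R_j$ for large $j$.

**Failure for $\alpha=s$ and $\kappa<1$.** For large $j$, let $F_j$ consist of $n_j=\lceil2^{j(d-\gamma)}\rceil$ cubes of side $2^{-j}$. By (6.3) and (6.4), we can position them so that $\lambda_{n_j}(T_{F_j,S})\gtrsim2^{-jd}$. By (6.2), $F=\bigcup F_j$ has finite measure and finite $\gamma$-perimeter.

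Monotonicity gives $n_j\lambda_{n_j}(T_{F,S})^s\gtrsim1$. A summable nonincreasing sequence $x_n\ge0$ satisfies $nx_n\to0$, so $\sum\lambda_n^s=\infty$. Since $\lambda_n\to0$, it follows that $\operatorname{tr}(T-T^2)^s=\infty$. $\square$

## 8. Two complements

### Widom's formula

Widom's formula states that, with a boundary coefficient $W=W(F,S)$ independent of $f$,
$$\operatorname{tr}f(T_{RF,S})=\Big(\frac R{2\pi}\Big)^d|F||S|f(1)+WR^{d-1}\log R\int_0^1\frac{f(t)-tf(1)}{t(1-t)}\,dt+o(R^{d-1}\log R).\tag{8.1}$$
Sobolev [S] proved it for regular domains. Leschke, Sobolev and Spitzer [LSS] proved it for the entropy functions on piecewise smooth domains.

According to [KL], Fournais, Dam Larsen, Seiringer and Solovej [FLSS] prove it for polynomials and all sets of finite measure and finite perimeter. We know that work only through [KL]. We therefore state its conclusion as a hypothesis, and claim no priority for any non-polynomial cases it may contain.

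**Corollary 11.** Let $d\ge2$ and $\gamma=\eta=1$. Suppose that (8.1) holds for the pair $F,S$ and all polynomials vanishing at $0$. Then it holds for every continuous $f$ with
$$|f(t)-tf(1)|\le C\,(t(1-t))^{1-1/d}.$$
In particular it holds for $h_\alpha$ whenever $\alpha\ge1-1/d$.

By Corollary 4, (8.1) can fail for $h_\alpha$ on bounded sets of finite perimeter for each smaller $\alpha$.

*Proof.* Subtracting a linear function and rescaling, assume $|f(t)|\le(t(1-t))^s$. Fix $0<\theta<1$. Choose a continuous $\chi:[0,1]\to[0,1]$ that vanishes near $0$ and $1$ and equals $1$ where $t(1-t)\ge\theta$. Choose a polynomial $q$ uniformly within $\theta^s$ of $\chi f/(t(1-t))$. Then $g=f-t(1-t)q$ satisfies
$$|g(t)|\le\varphi_\theta(t(1-t)),\qquad\varphi_\theta(u)=2\min(u,\theta)^s .$$

The function $\varphi_\theta$ is admissible, and $\sup\varphi_\theta(u)/u^s=2$. Also $I_\theta=\int_0^1\varphi_\theta(u)\,du/u\to0$ as $\theta\to0$. Theorem 2 gives
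$$\limsup_{R\to\infty}\frac{|\operatorname{tr}g(T_{RF,S})|}{R^{d-1}\log R}\lesssim\operatorname{Per}_1(F)\operatorname{Per}_1(S)\,I_\theta .$$
Moreover $\int_0^1|g(t)|/(t(1-t))\,dt\le4I_\theta$. Apply (8.1) to $t(1-t)q$ and let $\theta\to0$. $\square$

### Fractal boundaries of finite Minkowski content

The power of $\varepsilon$ in Theorem 3 comes from many small, separated components. A Minkowski condition excludes these. The argument of [A1] then extends to fractal boundaries such as the Koch snowflake.

**Proposition 12.** Let $F,S$ be bounded, with $\operatorname{cov}(\partial F,r)=O(r^{\gamma-d})$ and $\operatorname{cov}(\partial S,r)=O(r^{\eta-d})$ for $0<r\le1$. For $0<\varepsilon\le1$ and $L\le R$,
$$D_\varepsilon(RF,S)\le C_{F,S}\,R^{d-\kappa}L^\kappa\cdot\begin{cases}1,&\gamma\ne\eta,\\ \log(2+R/L),&\gamma=\eta.\end{cases}$$

*Proof.* Constants here may depend on $F,S$. Put $U=RF$ and $\varphi(t)=\min(1,t/\varepsilon)$. Fix a dyadic $\rho_0\in[L,2L)$.

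Take the maximal dyadic cubes with $3Q\subset U$ and side at least $\rho_0$. Cover the rest of $U$ by dyadic cubes of side $\rho_0$. For every chosen cube, $7Q$ meets $\partial U$. So there are $\lesssim(R/\rho)^{d-\gamma}$ chosen cubes of side $\rho$, and $\rho\lesssim R$.

Apply (R3) to the rectangles $Q\times U^c$. By Lemma 6, a cube of the first kind contributes at most $\operatorname{Far}(\rho)\lesssim L^\eta\rho^{d-\eta}$. By (2.2) and the boundedness of $S$, a cube of the second kind contributes at most $\operatorname{All}(\rho_0)\lesssim L^d\asymp L^\eta\rho_0^{d-\eta}$. Hence
$$D_\varepsilon(RF,S)\lesssim R^{d-\gamma}L^\eta\sum_{\rho_0\le\rho\lesssim R}\rho^{\gamma-\eta}.$$
Summing the series proves the claim. $\square$

## References

[A1] A. Azimifard, *Plunge bounds for Fourier concentration operators: geometry, smoothing, and wave packets*, arXiv:2610.09406.

[A2] A. Azimifard, *Componentwise and measure-sensitive bounds for one-dimensional time–frequency localization*, arXiv:2609.14946.

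[BK] R. Bhatia, F. Kittaneh, *Norm inequalities for partitioned operators and an application*, Math. Ann. 287 (1990).

[CDDD] A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, *Harmonic analysis of the space BV*, Rev. Mat. Iberoam. 19 (2003).

[FLSS] S. Fournais, M. Dam Larsen, R. Seiringer, J. P. Solovej, *The Widom conjecture with optimal regularity assumptions*, as cited in [KL].

[G] D. Gioev, *Szegő limit theorem for operators with discontinuous symbols and applications to entanglement entropy*, Int. Math. Res. Not. (2006); arXiv:math/0212215.

[GK] D. Gioev, I. Klich, *Entanglement entropy of fermions in any dimension and the Widom conjecture*, Phys. Rev. Lett. 96 (2006), 100503.

[HIM] K. Hughes, A. Israel, A. Mayeli, *Trace bounds for limiting operators on rough domains*, arXiv:2607.02996.

[KL] A. Kulikov, M. Dam Larsen, *Sharp estimates for eigenvalues of localization operators with applications to area laws*, arXiv:2603.23832.

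[L] H. J. Landau, *On Szegő's eigenvalue distribution theorem and non-Hermitian kernels*, J. Analyse Math. 28 (1975).

[LaW] H. J. Landau, H. Widom, *Eigenvalue distribution of time and frequency limiting*, J. Math. Anal. Appl. 77 (1980).

[LSS] H. Leschke, A. V. Sobolev, W. Spitzer, *Scaling of Rényi entanglement entropies of the free Fermi-gas ground state: a rigorous proof*, Phys. Rev. Lett. 112 (2014), 160403.

[LW] L. H. Loomis, H. Whitney, *An inequality related to the isoperimetric inequality*, Bull. Amer. Math. Soc. 55 (1949).

[MRS] F. Marceca, J. L. Romero, M. Speckbacher, *Eigenvalue estimates for Fourier concentration operators on two domains*, Arch. Ration. Mech. Anal. 248 (2024).

[NY] A. Naor, R. Young, *Vertical perimeter versus horizontal perimeter*, Ann. of Math. 188 (2018).

[S] A. V. Sobolev, *Pseudo-differential operators with discontinuous symbols: Widom's conjecture*, Mem. Amer. Math. Soc. 222 (2013).
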